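\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gi}{\Gamma_\infty}

\begin{document}
\title{Wavelets on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the scaling sequences of multiresolution analyses (MRA) of any finite multiplicity $r$ on a second countable compact group, not necessarily abelian, with an $m$-to-one epimorphism $A$ as the dilation. We show that such an MRA exists if and only if the closure of $\bigcup_j\ker A^j$ has index at most $r$, and we construct orthonormal wavelet bases of trigonometric polynomials. We also solve a problem of Bownik and Jahan on the infinite dimensional torus, and we bound the Lebesgue constants of every MRA asymptotically from below by the entropy of $A$ divided by $\log m$.
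\end{abstract}

\maketitle

\section{Introduction}

Multiresolution analysis (MRA) on groups other than $\R^d$ goes back to Dahlke \cite{Dah}, who worked on locally compact abelian groups, and to Lang \cite{Lang}, who treated the Cantor dyadic group. J.~J.~Benedetto and R.~L.~Benedetto \cite{BB} built wavelets on abelian groups with a compact open subgroup, and Babushkin and Skopina \cite{BS} recently did so on generalized Vilenkin groups. For compact groups the model is the theory of periodic wavelets, developed by Petukhov \cite{Pe} and Skopina \cite{Sk} on the circle, and by Goh, Lee, and Teo \cite{GLT} for several generators in $L^2(\T^d)$. Maksimenko and Skopina \cite{MS} described all scaling sequences in $L^p(\T^d)$ for an expansive matrix dilation. A discrete counterpart was given by Andrianov \cite{An}.

The most general result of this kind known to us is due to Bownik and Jahan \cite{BJ}. They take a compact abelian group $G$ and an epimorphism $A$ with finite kernel which is \emph{exact}, meaning that $\bigcup_j\ker A^j$ is dense. Such maps also appear in the work of Cuntz and Vershik \cite{CV}; for exactness on $\T^d$ see also Leuridan \cite{Le}. Bownik and Jahan characterize scaling sequences with one generator in $L^p(G)$, $1\le p<\infty$, and they prove that an MRA always exists by constructing one with minimally supported frequency (MSF). They leave open whether the infinite dimensional torus $\T^\N$ has any exact epimorphism with finite kernel.

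In this paper we remove the assumptions of commutativity and exactness. Our first main result, Theorem \ref{thm:scaling}, characterizes scaling sequences on every second countable compact group, for any number $r$ of generators, and in every homogeneous Banach space, including $C(G)$. It contains \cite[Theorem 3.3]{BJ}, and it shows that one of the five conditions there follows from the others. As in the work of de Boor, DeVore, and Ron \cite{BDR} on $\R^d$, the density axiom is handled through the translation invariance of the closure of the union of the spaces.

Our second main result, Theorem \ref{thm:exist}, says that an MRA with $r$ generators exists precisely when the closure of $\bigcup_j\ker A^j$ has index at most $r$ in $G$. In that case a single MRA of trigonometric polynomials serves all homogeneous Banach spaces, and it produces an orthonormal wavelet basis of $L^2(G)$. The method of \cite{BJ} is not available here, since there are exact epimorphisms of nonabelian groups with no MSF MRA. We replace it by an argument based on Clifford's theorem.

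We also answer the question about $\T^\N$ in the affirmative, with a kernel of any prescribed order $m\ge2$. Wavelets on $\T^\N$ turn out to behave differently from the classical ones: ordered by scale, they never form a Schauder basis of $L^1$ or of the continuous functions. This is a consequence of our third main result, Theorem \ref{thm:entropy}. For any $G$, it bounds the norms of projections onto the spaces of an MRA asymptotically from below by $h(A)/\log m$, where $h(A)$ is the entropy and $m$ is the order of $\ker A$.

Section 2 contains the notation, the epimorphisms of $\T^\N$, and some nonabelian examples. Scaling sequences are characterized in Section 3. Wavelets and MRAs are constructed in Section 4, and the entropy bound is proved in Section 5. Results of \cite{BJ} are numbered as in the arXiv version.

\section{Preliminaries}

We write $\N_0=\{0,1,2,\ldots\}$ and denote cardinality by $\#$. Our {\bf standing assumptions} are:
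\begin{itemize}
\item $G$ is a second countable compact group with identity $e$,
\item $A:G\to G$ is an epimorphism, that is, a continuous surjective homomorphism, and its kernel has finite order $m\ge2$.
\end{itemize}
Haar measure is normalized, and $|U|$ is the measure of a set $U$. This measure is preserved by $A$. Put
\[
\Gamma_j=\ker A^j,\qquad \Gi=\overline{\bigcup_{j\in\N_0}\Gamma_j},\qquad q=[G:\Gi]\in\N\cup\{\infty\}.
\]
These subgroups are normal, and $A$ maps $\Gamma_{j+1}$ onto $\Gamma_j$ with kernel $\Gamma_1$. Hence $\#\Gamma_j=m^j$, the group $G$ is infinite, and $A(\Gi)\subset\Gi$. The map $A$ is exact when $q=1$.

For $f\in L^1(G)$ and $a\in G$ let
\[
T_af(x)=f(xa),\qquad Df(x)=f(Ax),\qquad Ef=\frac1m\sum_{a\in\Gamma_1}T_af .
\]
Since $Ef$ is constant on the cosets of $\Gamma_1$, there is a unique function $D^*f$ with $DD^*f=Ef$. The periodization operator of \cite{BJ} is $mD^*$. The operator $D$ is an isometry of $L^p(G)$ and of $C(G)$, and
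\begin{equation}\label{rel}
D^*D=I,\qquad DD^*=E,\qquad T_aD=DT_{Aa},\qquad D^*T_a=T_{Aa}D^* .
\end{equation}

We use the basic representation theory of compact groups, see \cite[Chapters 5 and 6]{F}. For a compact group $K$, let $\widehat K$ be a complete set of inequivalent irreducible unitary matrix representations, and let $d_\sigma$ be the dimension of $\sigma$. The Fourier transform on $G$ is $\widehat f(\pi)=\int_Gf(x)\pi(x)^*dx$. It satisfies
\begin{equation}\label{four}
\widehat{T_af}(\pi)=\pi(a)\widehat f(\pi),\qquad \widehat{D^*f}(\pi)=\widehat f(\pi\circ A).
\end{equation}
Let $\cT_\pi$ be the span of the matrix coefficients of $\pi$. The elements of $\cT=\bigoplus_{\pi\in\widehat G}\cT_\pi$ are the \emph{trigonometric polynomials}.

\begin{definition}
A \emph{homogeneous Banach space} on $G$ is a Banach space $X$ which is continuously embedded in $L^1(G)$, contains $\cT$ as a dense subspace, and on which every $T_a$ is an isometry.
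\end{definition}

Examples are $L^p(G)$ for $1\le p<\infty$, $C(G)$, and the Fourier algebra. By the density of $\cT$, the map $a\mapsto T_af$ is continuous from $G$ to $X$ for every $f\in X$.

Let $K$ be a closed subgroup of $G$. A space of functions invariant under all $T_a$, $a\in K$, is called a \emph{$K$-module}. Its isotypic component of type $\sigma\in\widehat K$ is indicated by a superscript $\sigma$. On a finite dimensional $K$-module the operators $T_a$ span a direct sum of full matrix algebras, one for each $\sigma$ that occurs. This gives the following standard fact.
\begin{itemize}
\item[(M)] A finite dimensional $K$-module is generated by $r$ vectors if and only if each $\sigma\in\widehat K$ occurs in it at most $rd_\sigma$ times.
\end{itemize}
If $K$ is finite, a $K$-module is \emph{free of rank $r$} when it has a basis of the form $T_a\varphi^i$, $a\in K$, $1\le i\le r$. Equivalently, each $\sigma$ occurs exactly $rd_\sigma$ times.

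\begin{definition}
For $\sigma\in\widehat K$ and $\pi\in\widehat G$, fix a basis $\mathcal S(\pi,\sigma)$ of the space of $d_\sigma\times d_\pi$ matrices $S$ such that $S\pi(a)=\sigma(a)S$ for all $a\in K$. The \emph{fiber} of $f\in L^1(G)$ at $\sigma$ is the matrix with $d_\sigma$ rows
\[
[f]_\sigma=\big(S\widehat f(\pi)\big)_{\pi\in\widehat G,\ S\in\mathcal S(\pi,\sigma)},
\]
in which the blocks are placed side by side. For $\varphi=(\varphi^1,\ldots,\varphi^r)$, the matrix $[\varphi]_\sigma$ with $rd_\sigma$ rows is obtained by stacking $[\varphi^1]_\sigma,\ldots,[\varphi^r]_\sigma$.
\end{definition}

If $G$ is abelian and $\sigma$ is the restriction of $\eta\in\widehat G$, then we may take $[f]_\sigma$ to be the row $(\widehat f(\chi))_{\chi\in\eta+K^\perp}$.

\begin{lemma}\label{lem:fiber}
Let $K$ be a closed subgroup of $G$.
\begin{enumerate}[(i)]
\item $[T_af]_\sigma=\sigma(a)[f]_\sigma$ for $a\in K$ and $\sigma\in\widehat K$.
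\item A function $f\in L^1(G)$ is determined by the family $([f]_\sigma)_{\sigma\in\widehat K}$. The families coming from $\cT$ are exactly those with finitely many nonzero entries in total.
\item The matrix $[f]_\sigma$ has $[G:K]d_\sigma$ columns, and $\sigma$ occurs $[G:K]d_\sigma$ times in $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{four}. Fix $\pi$ and decompose its restriction to $K$ into irreducibles. By Schur's lemma, $v\mapsto(Sv)_{\sigma,S}$ is an isomorphism of $\C^{d_\pi}$ onto $\bigoplus_{\sigma,S}\C^{d_\sigma}$. Applying it to each column of $\widehat f(\pi)$, we deduce (ii) from the uniqueness and inversion theorems for the Fourier transform. The number of columns is $\sum_\pi d_\pi\,\#\mathcal S(\pi,\sigma)$. By Frobenius reciprocity this is the dimension $[G:K]d_\sigma$ of the representation induced by $\sigma$. By (i) and (ii), each column accounts for one copy of $\sigma$ in $\cT$.
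\end{proof}

We now turn to examples. The first one solves \cite[Problem 2.15]{BJ}. We write $\T=\R/\Z$ and index the coordinates of the infinite torus by $\Z$.

\begin{theorem}\label{thm:torus}
For every integer $m\ge2$ there are $c_1,c_2,\ldots\in\{0,\ldots,m-1\}$ such that
\begin{equation}\label{torus}
(Ax)_n=x_{n+1}\ \ (n\ge0),\qquad (Ax)_{-1}=mx_0,\qquad (Ax)_{-n-1}=x_{-n}-c_nx_0\ \ (n\ge1)
\end{equation}
defines an exact epimorphism of $\T^\Z\cong\T^\N$ whose kernel is cyclic of order $m$.
\end{theorem}

\begin{proof}
Let $R=\varprojlim\Z/m^j\Z$. This is the product of the rings of $p$-adic integers over the primes $p$ dividing $m$, and it embeds in $R[1/m]$. There are uncountably many $p$-adic units, while only countably many $p$-adic numbers are algebraic. Hence there is a unit $u\in R$ such that $\tau=mu$ is not a root of any nonzero integer polynomial. Since $\tau$ is invertible in $R[1/m]$, evaluation at $\tau$ is an injective ring homomorphism $\Z[t,t^{-1}]\to R[1/m]$. Define
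\[
\Lambda=\{f\in\Z[t,t^{-1}]:f(\tau)\in R\},\qquad Bf=tf .
\]
Then $B$ is an injective endomorphism of the additive group $\Lambda$. The map $f\mapsto f(\tau)+m^jR$ sends $\Lambda$ onto $R/m^jR\cong\Z/m^j\Z$, because $\Z\subset\Lambda$. Its kernel is $B^j\Lambda$, because $m^jR=\tau^jR$. As $\bigcap_jm^jR=\{0\}$ and evaluation is injective, we get
\begin{equation}\label{dual}
\Lambda/B\Lambda\cong\Z/m\Z,\qquad\bigcap_{j\in\N_0}B^j\Lambda=\{0\}.
\end{equation}

Next we find a basis of $\Lambda$. Put $e_n=t^n$ for $n\ge0$ and $e_{-1}=mt^{-1}$. These belong to $\Lambda$. Given $e_{-n}\in\Lambda$ with $n\ge1$, choose $c_n\in\{0,\ldots,m-1\}$ with $e_{-n}(\tau)-c_n\in mR$, and put
\[
e_{-n-1}=t^{-1}(e_{-n}-c_n)\in\Lambda .
\]
The lowest term of $e_{-n}$ is $mt^{-n}$, so the $e_n$, $n\in\Z$, are linearly independent. Suppose that $f\in\Lambda$ has lowest term $at^{-n}$ with $n\ge1$. Then $t^nf=a+tg$ with $g\in\Z[t]$, and so
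\[
a=\tau^nf(\tau)-\tau g(\tau)\in mR\cap\Z=m\Z .
\]
Subtracting a multiple of $e_{-n}$ removes this term. After finitely many steps we arrive in $\Z[t]$. Thus $(e_n)_{n\in\Z}$ is a basis of $\Lambda$.

This basis identifies the dual group of $\Lambda$ with $\T^\Z$. Since $Be_n=e_{n+1}$ for $n\ge0$, $Be_{-1}=me_0$, and $Be_{-n-1}=e_{-n}-c_ne_0$ for $n\ge1$, the map dual to $B$ is \eqref{torus}. It is surjective because $B$ is injective. The annihilator of $\ker A^j$ is $B^j\Lambda$. So \eqref{dual} says that $\ker A$ is cyclic of order $m$ and that no nontrivial character is trivial on $\Gi$. Hence $A$ is exact.
\end{proof}

\begin{example}\label{ex:shift}
For any finite group $F\ne\{e\}$, the backward shift on $F^{\N_0}$ is exact, with $m=\#F$. On the orthogonal group $O(2)=\T\rtimes\{\pm1\}$, the epimorphism $A(\theta,\epsilon)=(2\theta,\epsilon)$ has $m=2$ and $q=2$.
\end{example}

\begin{example}\label{ex:heis}
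Let $G$ consist of the triples of sequences $x,y,z\in(\Z/2\Z)^{\N_0}$, with the product
\[
(x,y,z)(x',y',z')=\big(x+x',\ y+y',\ z+z'+(x_{n+1}y'_{n+1})_{n\in\N_0}\big).
\]
The backward shift of all three sequences is an exact epimorphism. Its kernel $\Gamma_1\cong(\Z/2\Z)^3$ is central, since $x_0$ and $y_0$ do not enter the bilinear term. Let $\delta_n$ be the sequence with a single $1$ in place $n$. The commutator of $(\delta_1,0,0)$ and $(0,\delta_1,0)$ is the element $(0,0,\delta_0)$ of $\Gamma_1$.
\end{example}

\section{MRA and scaling sequences}

Throughout this section $X$ is a homogeneous Banach space on $G$, and $r\in\N$.

\begin{definition}\label{MRA}
A \emph{multiresolution analysis of multiplicity $r$} of $X$ is a sequence $(V_j)_{j\in\N_0}$ of subspaces of $X$ such that:
\begin{enumerate}
\item[MR1.] $V_j\subset V_{j+1}$ for all $j$,
\item[MR2.] $\bigcup_jV_j$ is dense in $X$,
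\item[MR3.] for each $j$ there is $\varphi_j=(\varphi_j^1,\ldots,\varphi_j^r)\in X^r$ such that the functions $T_a\varphi_j^i$, $a\in\Gamma_j$, $1\le i\le r$, form a basis of $V_j$,
\item[MR4.] $DV_j\subset V_{j+1}$ and $D^*V_{j+1}\subset V_j$ for all $j$.
\end{enumerate}
We call $(\varphi_j)_{j\in\N_0}$ a \emph{scaling sequence}.
\end{definition}

For abelian $G$, $r=1$, and $X=L^p(G)$, this is \cite[Definition 3.1]{BJ}. The invariance of $V_j$ under $\Gamma_j$, which is listed there as a separate axiom, follows from MR3.

\begin{theorem}\label{thm:scaling}
A sequence $(\varphi_j)_{j\in\N_0}$ in $X^r$ is a scaling sequence of an MRA of $X$ if and only if the following conditions hold.
\begin{enumerate}
\item[(1)] For all $j\in\N_0$ and $\sigma\in\widehat{\Gamma_j}$, the rows of $[\varphi_j]_\sigma$ are linearly independent.
\item[(2)] For each $\rho\in\widehat{\Gi}$ there is $j\in\N_0$ such that the columns of $[\varphi_j]_\rho$ are linearly independent.
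\item[(3)] For all $j\in\N$ and $\sigma\in\widehat{\Gamma_j}$ there is a matrix $\mu^j_\sigma$ with $[\varphi_{j-1}]_\sigma=\mu^j_\sigma[\varphi_j]_\sigma$.
\item[(4)] For all $j\in\N_0$ and $\sigma\in\widehat{\Gamma_j}$ there is a matrix $\gamma^j_\sigma$ with $[D^*\varphi_{j+1}]_\sigma=\gamma^j_\sigma[\varphi_j]_\sigma$.
\end{enumerate}
In this case $q\le r$, and all the matrices $\gamma^j_\sigma$ are invertible. If moreover $r=1$, then $\varphi_0$ is constant.
\end{theorem}

By \eqref{four}, the blocks of $[D^*\varphi_{j+1}]_\sigma$ are $S\widehat{\varphi}^{\,i}_{j+1}(\pi\circ A)$, so all four conditions are conditions on Fourier coefficients. If $A$ is exact and $r=1$, then (2) says that for each $\pi\in\widehat G$ some $\widehat\varphi_j(\pi)$ is invertible. If in addition $G$ is abelian, then (1)--(4) become conditions (2)--(5) of \cite[Theorem 3.3]{BJ}. The remaining condition of that theorem, that $\varphi_0$ be constant, is therefore redundant.

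The proof rests on three lemmas.

\begin{lemma}\label{lem:span}
Let $K\subset G$ be a finite subgroup and $\varphi\in L^1(G)^r$. A function $f\in L^1(G)$ lies in the span of the $T_a\varphi^i$, $a\in K$, $1\le i\le r$, if and only if for each $\sigma\in\widehat K$ there is a matrix $C_\sigma$ with $[f]_\sigma=C_\sigma[\varphi]_\sigma$. These translates are linearly independent if and only if every $[\varphi]_\sigma$ has linearly independent rows.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fiber}(i), the function $\sum_{i,a}c_i(a)T_a\varphi^i$ has fibers $C_\sigma[\varphi]_\sigma$, where
\[
C_\sigma=\Big(\sum_{a\in K}c_1(a)\sigma(a),\ \ldots,\ \sum_{a\in K}c_r(a)\sigma(a)\Big).
\]
By Fourier inversion on $K$, the map $(c_i)\mapsto(C_\sigma)$ is a linear bijection onto the space of all families of $d_\sigma\times rd_\sigma$ matrices. Both assertions follow, since a function is determined by its fibers.
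\end{proof}

\begin{lemma}\label{lem:dil}
Let $V,V'\subset L^1(G)$ be free modules of rank $r$ over $\Gamma_j$ and $\Gamma_{j+1}$, respectively. Then each of the inclusions $DV\subset V'$ and $D^*V'\subset V$ is equivalent to $EV'=DV$. In that case $D^*V'=V$.
\end{lemma}

\begin{proof}
We have $\dim EV'=r\,\#(\Gamma_{j+1}/\Gamma_1)=rm^j=\dim DV$. Since $ED=D$ and $EV'\subset V'$, the first inclusion is equivalent to $DV\subset EV'$. Since $D$ is injective and $DD^*=E$, the second is equivalent to $EV'\subset DV$. By dimension, either one forces equality. Applying $D^*$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\varphi_j\in X^r$, and let $V_j$ be the $\Gamma_j$-module generated by $\varphi_j^1,\ldots,\varphi_j^r$. If MR1 holds, then MR2 is equivalent to condition (2) of Theorem \ref{thm:scaling}. Condition (2) implies $q\le r$.
\end{lemma}

\begin{proof}
The matrix $[\varphi_j]_\rho$ has $rd_\rho$ rows and $qd_\rho$ columns, which proves the last assertion.

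Assume MR2. Fix $\rho\in\widehat{\Gi}$ and any finite set of $n$ column indices. Taking these columns of $[f]_\rho$ defines a continuous linear map from $X$ to the $d_\rho\times n$ matrices. It is surjective by Lemma \ref{lem:fiber}(ii). As the target is finite dimensional, MR1 and MR2 show that its restriction to some $V_j$ is surjective. By Lemma \ref{lem:fiber}(i), for $f\in V_j$ each row of $[f]_\rho$ is a linear combination of the rows of $[\varphi_j]_\rho$. Hence the $n$ chosen columns of $[\varphi_j]_\rho$ form a matrix of rank $n$. In particular $n\le rd_\rho$. So there are only finitely many columns, and choosing all of them gives (2).

Conversely, assume (2). The closure $\mathcal V$ of $\bigcup_jV_j$ is invariant under every $\Gamma_j$ by MR1, and hence under $\Gi$ by continuity. Fix $\rho\in\widehat{\Gi}$ and a $d_\rho\times qd_\rho$ matrix $M$. With $j$ as in (2), we can write $M=\sum_iC_i[\varphi_j^i]_\rho$ for some $d_\rho\times d_\rho$ matrices $C_i$. The $X$-valued integral
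\[
f=\sum_{i=1}^r\int_{\Gi}d_\rho\operatorname{tr}\big(C_i\rho(a)^*\big)\,T_a\varphi_j^i\,da
\]
belongs to $\mathcal V$. By Lemma \ref{lem:fiber}(i) and the Schur orthogonality relations, $[f]_\rho=M$, and the fibers of $f$ at all other elements of $\widehat{\Gi}$ vanish. By Lemma \ref{lem:fiber}(ii), every trigonometric polynomial is a finite sum of such functions. Thus $\mathcal V=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Let $V_j$ be the $\Gamma_j$-module generated by the components of $\varphi_j$. By Lemma \ref{lem:span}, condition (1) says that $\varphi_j$ satisfies MR3. By the same lemma, (3) says that $\varphi^i_{j-1}\in V_j$ for all $i$ and $j$, which is equivalent to MR1. Given MR1, condition (2) is equivalent to MR2 by Lemma \ref{lem:dense}. Finally, (4) says that $D^*\varphi^i_{j+1}\in V_j$ for all $i$ and $j$. By \eqref{rel}, the space $D^*V_{j+1}$ is the $\Gamma_j$-module generated by these functions, so (4) is equivalent to $D^*V_{j+1}\subset V_j$. Given MR3, this is equivalent to MR4 by Lemma \ref{lem:dil}. This proves the characterization.

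Now assume (1)--(4). Lemma \ref{lem:dense} gives $q\le r$. Since $D^*V_{j+1}=V_j$, the $rm^j$ functions $T_aD^*\varphi^i_{j+1}$, $a\in\Gamma_j$, span $V_j$, and so they are linearly independent. By Lemma \ref{lem:span}, $[D^*\varphi_{j+1}]_\sigma$ has rank $rd_\sigma$. Hence $\gamma^j_\sigma$ is invertible.

Let $r=1$, so that $q=1$. The operator $D^*$ preserves integrals, $(D^*)^jV_j=V_0$, and by MR2 some $V_j$ contains a function with nonzero integral. Hence $\int\varphi_0\ne0$. As $D^*\varphi_0\in D^*V_1=V_0$, comparing integrals gives $D^*\varphi_0=\varphi_0$. A nontrivial $\pi\in\widehat G$ is nontrivial on the normal subgroup $\Gamma_n$ for large $n$, and then it has no nonzero $\Gamma_n$-fixed vector. Since $D^n(D^*)^n$ is the average over $\Gamma_n$, it follows that $(D^*)^n\cT_\pi=\{0\}$ for such $n$. Because $D^*$ is a contraction of $L^1(G)$, we conclude that $(D^*)^nf\to\int f$ for every $f\in L^1(G)$. Therefore $\varphi_0$ is constant.
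\end{proof}

\section{Construction of wavelet functions}

We first show that every MRA of $L^2(G)$ has orthonormal wavelets, which can be chosen so that each scale is the periodization of the next one. This extends \cite[Theorem 4.2]{BJ}. The proof uses cancellation of unitary representations, an approach to wavelets due to Baggett, Carey, Moran, and Ohring \cite{BCMO}.

\begin{theorem}\label{thm:wavelet}
Let $(V_j)_{j\in\N_0}$ be an MRA of multiplicity $r$ of $L^2(G)$. Put $W_j=V_{j+1}\ominus V_j$ and $s=r(m-1)$. There are functions $\psi_j^\nu$, $j\in\N_0$, $1\le\nu\le s$, such that
\[
\{T_a\psi_j^\nu:a\in\Gamma_j,\ 1\le\nu\le s\}
\]
is an orthonormal basis of $W_j$, and $\psi_j^\nu=\sqrt m\,D^*\psi^\nu_{j+1}$. Together with an orthonormal basis of $V_0$, these systems form an orthonormal basis of $L^2(G)$.
\end{theorem}

\begin{proof}
Recall that finite dimensional unitary representations with equal multiplicities are unitarily equivalent. Over $\Gamma_j$, the modules $V_{j+1}$ and $V_j$ are free of ranks $rm$ and $r$. Hence $W_j$ is free of rank $s$. The orthogonal projection $E$ leaves $V_{j+2}$ and $V_{j+1}$ invariant, so Lemma \ref{lem:dil} gives
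\[
EW_{j+1}=EV_{j+2}\ominus EV_{j+1}=DV_{j+1}\ominus DV_j=DW_j .
\]

Let $(\psi_0^\nu)$ be any orthonormal basis of $W_0$, and suppose that $(\psi_j^\nu)$ has been constructed. Let $\mathcal L$ be the sum of $s$ copies of the regular representation of $\Gamma_{j+1}$, with orthonormal basis $a\cdot\delta_\nu$, $a\in\Gamma_{j+1}$, $1\le\nu\le s$. We write $E$ also for the average over $\Gamma_1$ on $\mathcal L$. As $a$ runs through representatives of $\Gamma_{j+1}/\Gamma_1$, the vectors $\sqrt m\,a\cdot E\delta_\nu$ form an orthonormal basis of $E\mathcal L$. Likewise, the functions $T_aD\psi_j^\nu=DT_{Aa}\psi^\nu_j$ form an orthonormal basis of $EW_{j+1}$. Hence there is a unitary intertwiner $J:E\mathcal L\to EW_{j+1}$ with $J(\sqrt m\,E\delta_\nu)=D\psi_j^\nu$.

Both $\mathcal L$ and $W_{j+1}$ are free of rank $s$, so the orthogonal complements of $E\mathcal L$ and $EW_{j+1}$ in them have equal multiplicities. Thus $J$ extends to a unitary intertwiner of $\mathcal L$ onto $W_{j+1}$. Set $\psi^\nu_{j+1}=J\delta_\nu$. The translates of these functions form an orthonormal basis of $W_{j+1}$, and $\sqrt m\,E\psi^\nu_{j+1}=D\psi_j^\nu$. Applying $D^*$ completes the induction. The last assertion follows from MR1 and MR2.
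\end{proof}

We now come to the existence of MRAs. The abelian case with $q=r=1$ is \cite[Theorem 4.5]{BJ}. It is proved there by constructing an MSF MRA, whose spaces are spanned by characters and hence are invariant under all of $G$. Such an MRA need not exist in our setting.

\begin{example}
Let $G$ and $A$ be as in Example \ref{ex:heis}. Then no MRA of multiplicity one has a $G$-invariant space $V_1$. Indeed, each character of $\Gamma_1$ occurs exactly once in $V_1$. Take a character which is nontrivial at $(0,0,\delta_0)$. If $V_1$ were $G$-invariant, then the corresponding line would be $G$-invariant too, because $\Gamma_1$ is central. We would obtain a one dimensional representation of $G$ which is nontrivial on a commutator, and this is impossible.
\end{example}

\begin{theorem}\label{thm:exist}
For $r\in\N$ the following are equivalent.
\begin{enumerate}[(i)]
\item Some homogeneous Banach space on $G$ has an MRA of multiplicity $r$.
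\item $[G:\Gi]\le r$.
\item There is a sequence $(V_j)_{j\in\N_0}$ with $\bigcup_jV_j=\cT$ which is an MRA of multiplicity $r$ of every homogeneous Banach space on $G$.
\end{enumerate}
In particular, if $[G:\Gi]<\infty$, then $L^2(G)$ has an orthonormal wavelet basis consisting of trigonometric polynomials.
\end{theorem}

For instance, the doubling map of $O(2)$ has an MRA of multiplicity $r$ exactly when $r\ge2$. The exact maps of Theorem \ref{thm:torus} and Example \ref{ex:heis} have MRAs of every multiplicity.

We need some notation. Let $\cN=\{f\in\cT:Ef=0\}$. Since $\Gamma_1$ is normal, an irreducible representation of $G$, or of $\Gamma_j$ with $j\ge1$, is either trivial on $\Gamma_1$ or has no nonzero $\Gamma_1$-fixed vector. Let $\Sigma_j$ be the set of $\sigma\in\widehat{\Gamma_j}$ of the second kind. Then $\cN$ is the sum of the spaces $\cT_\pi$ with $\pi$ nontrivial on $\Gamma_1$. Also $\cN=\bigoplus_{\sigma\in\Sigma_j}\cT^\sigma$ for each $j\ge1$, and by Lemma \ref{lem:fiber}(iii) every $\sigma\in\Sigma_j$ occurs in $\cN$ infinitely many times.

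Call a $\Gamma_j$-module $U\subset\cN$ \emph{$j$-full} if every $\sigma\in\Sigma_j$ occurs in it exactly $rd_\sigma$ times. By (M), a $j$-full module is generated by $r$ vectors, and every $\Gamma_j$-submodule of $\cN$ generated by $r$ vectors lies in a $j$-full one. So it is easy to continue a chain of full modules. The difficulty is to make the chain exhaust $\cN$, because functions added at one scale use up multiplicity at all later scales.

\begin{lemma}\label{lem:absorb}
Assume $q\le r$. Let $j\ge1$, let $U_j$ be $j$-full, and let $M$ be a finite dimensional $G$-module with $U_j\subset M\subset\cN$. Then there are $J>j$ and a chain $U_j\subset U_{j+1}\subset\cdots\subset U_J$ such that each $U_i$ is $i$-full and $M\subset U_J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fiber}(iii), each $\rho\in\widehat{\Gi}$ occurs in $M$ at most $qd_\rho\le rd_\rho$ times. So $M$ is generated by $r$ vectors over $\Gi$. The spans of the operators $T_a|_M$, $a\in\Gamma_i$, increase with $i$ in a finite dimensional space, so they are constant from some index $J>j$ on. Being closed, the span at $J$ contains $T_a|_M$ for all $a\in\Gi$. Hence $M$ is generated by $r$ vectors over $\Gamma_J$, and (M) gives
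\begin{equation}\label{small}
\dim M^\tau\le rd_\tau^2\qquad\text{for all }\tau\in\widehat{\Gamma_J}.
\end{equation}

Call two subspaces \emph{comparable} if one contains the other. We construct the chain so that
\begin{equation}\label{comp}
U_i^\sigma\text{ and }M^\sigma\text{ are comparable for every }\sigma\in\Sigma_i .
\end{equation}
This holds for $i=j$. Suppose that it holds for some $i$. Let $\mathcal A$ be the group algebra of $\Gamma_{i+1}$, acting by translations, and let $Y=\mathcal AU_i\subset\cN$. This module is generated by $r$ vectors, so each $\tau\in\Sigma_{i+1}$ occurs in it at most $rd_\tau$ times.

Fix $\tau\in\Sigma_{i+1}$. We claim that $Y^\tau$ and $M^\tau$ are comparable. Let $O\subset\Sigma_i$ be the set of irreducible constituents of the restriction of $\tau$ to the normal subgroup $\Gamma_i$. By Clifford's theorem \cite[Theorem 6.2]{Is}, they are conjugate to one another under $\Gamma_{i+1}$. Since $M$ is invariant under $\Gamma_{i+1}$, the number $\dim M^\sigma$ is the same for all $\sigma\in O$. So is $\dim U_i^\sigma=rd_\sigma^2$. Thus the inclusions in \eqref{comp} go in the same direction for all $\sigma\in O$. Let $e_\sigma$ and $e_\tau$ be the central idempotents of the group algebras of $\Gamma_i$ and $\Gamma_{i+1}$ belonging to $\sigma$ and $\tau$, and put $e_O=\sum_{\sigma\in O}e_\sigma$. We have shown that $e_OU_i$ and $e_OM$ are comparable. Since $e_O$ acts as the identity in the representation $\tau$, we have $e_\tau=e_\tau e_O$. Therefore
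\[
Y^\tau=e_\tau\mathcal AU_i=\mathcal Ae_\tau(e_OU_i),\qquad M^\tau=e_\tau\mathcal AM=\mathcal Ae_\tau(e_OM),
\]
and the claim follows.

Now enlarge $Y^\tau$ inside $\cT^\tau$, one copy of $\tau$ at a time, until there are $rd_\tau$ copies. As long as the current module is properly contained in $M^\tau$, take the new copy from $M^\tau$. The resulting module $U_{i+1}^\tau$ is comparable with $M^\tau$. Hence $U_{i+1}=\bigoplus_{\tau\in\Sigma_{i+1}}U^\tau_{i+1}$ is $(i+1)$-full, contains $U_i$, and satisfies \eqref{comp}.

For $i=J$, \eqref{small} and \eqref{comp} give $M^\tau\subset U_J^\tau$ for all $\tau\in\Sigma_J$. Thus $M\subset U_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{thm:scaling}. Assume (ii). Choose a subspace $U_0\subset\cN$ of dimension $r-q$ and a $1$-full module $U_1\supset U_0$. The set $\widehat G$ is countable, so we can list the spaces $\cT_\pi$ contained in $\cN$. Apply Lemma \ref{lem:absorb} repeatedly, each time taking for $M$ a finite sum of such spaces which contains the last module constructed and the next space on the list. We obtain a chain $U_0\subset U_1\subset\cdots$ with union $\cN$, in which $U_j$ is $j$-full for $j\ge1$.

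Let $\cT_0\subset\cT$ be the $q$-dimensional space of functions constant on the cosets of $\Gi$. The operator $D$ maps $\cT_0$ injectively into itself, so $D\cT_0=\cT_0$. Define
\[
V_0=\cT_0\oplus U_0,\qquad V_{j+1}=DV_j\oplus U_{j+1}.
\]
The sums are direct, because $E$ fixes the first summand and annihilates the second. We have $V_0\subset V_1$, and $V_j\subset V_{j+1}$ implies $V_{j+1}\subset V_{j+2}$. This proves MR1.

We verify MR3 by induction. The space $V_0$ has dimension $r$. Suppose that $V_j$ is free of rank $r$ over $\Gamma_j$. By \eqref{rel}, $DV_j$ is a $\Gamma_{j+1}$-module made up of $rd_\sigma$ copies of $\sigma\circ A$ for each $\sigma\in\widehat{\Gamma_j}$. These are exactly the irreducible representations of $\Gamma_{j+1}$ that are trivial on $\Gamma_1$. The module $U_{j+1}$ supplies all the others with the right multiplicities. So $V_{j+1}$ is free of rank $r$ over $\Gamma_{j+1}$. Since $DV_j\subset V_{j+1}$, MR4 now follows from Lemma \ref{lem:dil}.

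The union of the $V_j$ is a subspace of $\cT$ which contains $\cT_0$ and $\cN$ and is invariant under $D$. Let $\pi\in\widehat G$. If $\pi$ is trivial on $\Gi$, then $\cT_\pi\subset\cT_0$. Otherwise there is a largest $k\ge0$ such that $\pi$ is trivial on $\Gamma_k$. Then $\pi=\pi'\circ A^k$, where $\pi'$ is irreducible and nontrivial on $A^k\Gamma_{k+1}=\Gamma_1$. Hence $\cT_\pi=D^k\cT_{\pi'}\subset D^k\cN$. So the union is $\cT$, and MR2 holds in every homogeneous Banach space. This proves (iii). The last assertion follows from Theorem \ref{thm:wavelet}.
\end{proof}

\section{Entropy and convergence of wavelet expansions}

The spaces of Theorem \ref{thm:exist} approximate every continuous function. We now ask whether they can do so through uniformly bounded projections. Let $h(A)\in[0,\infty]$ be the Kolmogorov--Sinai entropy of $A$ with respect to Haar measure, see \cite[Chapter 4]{Wal}.

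\begin{theorem}\label{thm:entropy}
Let $X$ be $L^1(G)$ or $C(G)$, and let $(V_j)_{j\in\N_0}$ be an MRA of $X$ of any multiplicity. If $\Pi_j$ are bounded projections of $X$ onto $V_j$, then
\[
\liminf_{j\to\infty}\|\Pi_j\|\ge\frac{h(A)}{\log m}.
\]
\end{theorem}

Equality holds for the shift on $F^{\N_0}$, with $V_j$ the functions of the first $j$ coordinates and $\Pi_j$ the conditional expectation. Connections between entropy and finite dimensional approximation were found by Voiculescu \cite{Vo} and by Glasner and Weiss \cite{GW}. Closest to our statement is a result of Kerr and Li \cite{KL}, building on \cite{Vo}, which expresses the topological entropy of a homeomorphism through contractive approximate factorizations over $\ell_\infty^d$. Here the projections may have any norm, and the bound is linear in that norm.

The first lemma is a form of the classical device of averaging a projection over translations, see \cite[III.B]{Woj}.

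\begin{lemma}\label{lem:kernel}
Let $X$ and $(V_j)$ be as in Theorem \ref{thm:entropy}, with multiplicity $r$. Suppose that $\|\Pi_j\|\le C$ for all $j$ in a set $\mathcal J\subset\N_0$. Then there are functions $k_j\in C(G)$, $j\in\mathcal J$, with
\[
\|k_j\|_1\le C,\qquad\|k_j\|_\infty\le Crm^j,
\]
and with the following property. For every $\phi\in C(G)$ and $\varepsilon>0$ there is $j_0$ such that
\begin{equation}\label{repro}
\Big|\int_G\phi(A^ng)k_j(g)\,dg-\phi(e)\Big|\le\varepsilon\qquad\text{for }j\in\mathcal J,\ 0\le n\le j-j_0 .
\end{equation}
\end{lemma}

\begin{proof}
By Auerbach's lemma, $V_j$ has a basis of $rm^j$ unit vectors $f_i$ whose coordinate functionals have norm one. So $\Pi_jf=\sum_i\lambda_i(f)f_i$, where $\lambda_i\in X^*$ and $\|\lambda_i\|\le C$. Put
\[
k_j(g)=\sum_i\lambda_i(T_{g^{-1}}f_i).
\]
This function is continuous and bounded by $Crm^j$. For $\phi\in C(G)$ let $\phi_y(x)=\phi(y^{-1}x)$. The substitution $y=xg^{-1}$ gives $\int\phi(g)T_{g^{-1}}f_i\,dg=\int f_i(y)\phi_y\,dy$, and hence
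\begin{equation}\label{trace}
\int_G\phi(g)k_j(g)\,dg=\int_G\sum_i\lambda_i(\phi_y)f_i(y)\,dy .
\end{equation}
If $X=C(G)$, the integrand on the right is $(\Pi_j\phi_y)(y)$, which is bounded by $C\|\phi\|_\infty$. If $X=L^1(G)$, then $\lambda_i\in L^\infty(G)$, and the kernel $K(y,x)=\sum_if_i(y)\lambda_i(x)$ of $\Pi_j$ satisfies $\int|K(y,x)|\,dy\le C$ for almost every $x$. The right side of \eqref{trace} is $\iint\phi(y^{-1}x)K(y,x)\,dx\,dy$, which is again bounded by $C\|\phi\|_\infty$. In both cases $\|k_j\|_1\le C$.

In view of this bound, it suffices to prove \eqref{repro} for $\phi\in\cT$. Then $\phi(y^{-1}x)=\sum_lu_l(x)v_l(y)$ is a finite sum with $u_l,v_l\in\cT$. Applying \eqref{trace} to $D^n\phi$, and using that $A$ preserves the measure, we get
\[
\int_G(D^n\phi)\,k_j=\sum_l\int_G(\Pi_jD^nu_l)(D^nv_l),\qquad\phi(e)=\sum_l\int_G(D^nu_l)(D^nv_l).
\]
For $n\le j-j_0$ we have $D^nV_{j_0}\subset V_j$. As $D$ is an isometry of $X$, the difference of the two expressions is at most
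\[
(1+C)\sum_l\operatorname{dist}_X(u_l,V_{j_0})\,\|v_l\|_\infty .
\]
By MR1 and MR2, this is less than $\varepsilon$ for large $j_0$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $B$ be an epimorphism of $G$ and $0<b<h(B)$. There is an open neighborhood $U$ of $e$ such that for every finite set $I\subset\N_0$, the set $U_I=\bigcap_{n\in I}B^{-n}U$ satisfies $|U_I|\le\exp(-b\,\#I)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and a finite Borel partition, viewed as a function $\xi$ on $G$ with finitely many values, such that $h(B,\xi)\ge b+\varepsilon$. Write $\xi_I(x)=(\xi(B^nx))_{n\in I}$, and let $H$ denote Shannon entropy. Recall that $h(B,\xi)=H(\xi\mid\xi\circ B^l,\ l\ge1)$. By the chain rule, and since further conditioning does not increase entropy,
\begin{equation}\label{chain}
H(\xi_I)=\sum_{n\in I}H(\xi\circ B^n\mid\xi\circ B^l,\ l\in I,\ l>n)\ge(b+\varepsilon)\#I .
\end{equation}
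By Fano's inequality \cite[Chapter 2]{CT}, there is $\delta>0$ such that $H(\zeta\mid\zeta')\le\varepsilon$ whenever two random variables $\zeta,\zeta'$ with values in the range of $\xi$ differ with probability at most $\delta$. Since translation is continuous in $L^1(G)$, there is an open neighborhood $U$ of $e$ with
\[
|\{x\in G:\xi(xu)\ne\xi(x)\}|\le\delta\qquad\text{for all }u\in U .
\]

Let $x$ and $z$ be independent and uniformly distributed on $G$ and $U_I$, respectively, and put $y=xz$. For $n\in I$ we have $B^ny=(B^nx)(B^nz)$, where $B^nx$ is uniform on $G$ and independent of $B^nz\in U$. So $\xi(B^nx)$ and $\xi(B^ny)$ differ with probability at most $\delta$. By subadditivity,
\[
H(\xi_I(x)\mid\xi_I(y))\le\varepsilon\,\#I .
\]
Together with \eqref{chain}, this shows that the mutual information of $\xi_I(x)$ and $\xi_I(y)$ is at least $b\,\#I$. On the other hand, $x$ and $y$ are both uniform on $G$, and their joint density is at most $1/|U_I|$. So each joint probability of $\xi_I(x)$ and $\xi_I(y)$ is at most $1/|U_I|$ times the product of its marginals. Hence the mutual information is at most $-\log|U_I|$.
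\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Suppose that $\|\Pi_j\|\le C$ for all $j$ in an infinite set $\mathcal J$, and take $k_j$ from Lemma \ref{lem:kernel}. Let $0<b<h(A)$ and $\alpha>(\log m)/b$. It suffices to prove that $\alpha C\ge1$.

Choose $L\in\N$ so large that
\[
\beta=L(\alpha b-\log m)-\log2>0 .
\]
Since $h(A^L)=Lh(A)>Lb$, Lemma \ref{lem:ball} applied to $A^L$ provides a neighborhood $U$ of $e$ with
\[
\Big|\bigcap_{n\in I}A^{-nL}U\Big|\le\exp(-Lb\,\#I)\qquad\text{for all finite }I\subset\N_0 .
\]
Take $\phi\in C(G)$ with $0\le\phi\le\mathbf 1_U$ and $\phi(e)=1$. Let $\varepsilon>0$, and let $j_0$ be as in \eqref{repro}. For large $j\in\mathcal J$ put
\[
N=\lfloor(j-j_0)/L\rfloor,\qquad S(g)=\#\{0\le n<N:A^{nL}g\in U\}.
\]
By \eqref{repro}, the integral of $|k_j|$ over $A^{-nL}U$ is at least $1-\varepsilon$ for each $n<N$. Summing over $n$ gives
\[
(1-\varepsilon)N\le\int_GS\,|k_j|\le\alpha N\|k_j\|_1+N\|k_j\|_\infty\,|\{S>\alpha N\}| .
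\]
A union bound over the subsets of $\{0,\ldots,N-1\}$ yields $|\{S>\alpha N\}|\le2^N\exp(-Lb\alpha N)$. Moreover, $\|k_j\|_\infty\le Crm^{j_0+L}m^{LN}$. Therefore
\[
1-\varepsilon\le\alpha C+Crm^{j_0+L}\exp(-\beta N).
\]
Letting $j\to\infty$ in $\mathcal J$, and then $\varepsilon\to0$, we obtain $\alpha C\ge1$.
\end{proof}

\begin{example}
For a matrix $A$ acting on $\T^d$ we have $m=|\det A|$ and $h(A)=\sum_{|\lambda|>1}\log|\lambda|$, the sum being over the eigenvalues \cite[Chapter 8]{Wal}. So the bound exceeds $1$ as soon as $A$ has an eigenvalue of modulus less than $1$. In that case there is no MRA of Haar type, of any multiplicity, in which each $V_j$ consists of all step functions of a finite partition. Indeed, the conditional expectations would have norm one in $L^1$. The bound can be arbitrarily large even for $d=m=2$. For $N\ge4$, the companion matrix of the irreducible polynomial $t^2-Nt+2$ is exact by \cite[Theorem 2.7]{BJ}, and it has an eigenvalue greater than $N-1$. Hence $\liminf\|\Pi_j\|\ge\log_2(N-1)$.
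\end{example}

Finally we return to the infinite torus.

\begin{proposition}\label{prop:inf}
Every exact epimorphism $A$ of $\T^\N$ with finite kernel has infinite entropy.
\end{proposition}

\begin{proof}
The dual group $\Lambda$ is free abelian of infinite rank. The dual map $B$ is injective, $[\Lambda:B\Lambda]=m$, and $\bigcap_jB^j\Lambda=\{0\}$. If $\chi,B\chi,B^2\chi,\ldots$ are linearly independent for some $\chi\in\Lambda$, then $x\mapsto(\chi(A^nx))_{n\in\N_0}$ maps $G$ onto $\T^{\N_0}$ and intertwines $A$ with the shift. In this case $h(A)=\infty$.

Suppose that there is no such $\chi$. Then $\Lambda\otimes\Q$ contains a strictly increasing sequence of nonzero finite dimensional $B$-invariant subspaces $Y_1,Y_2,\ldots$. Each $\Lambda_n=\Lambda\cap Y_n$ is a lattice in $Y_n$, being a subgroup of a free abelian group. Since $B$ is injective, $BY_n=Y_n$, and hence $B\Lambda\cap\Lambda_n=B\Lambda_n$. So the characteristic polynomial $p_n\in\Z[t]$ of $B|_{Y_n}$ satisfies
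\[
1\le|p_n(0)|=[\Lambda_n:B\Lambda_n]\le m .
\]
Each $p_n$ is a proper divisor of $p_{n+1}$. Thus $p_n$ has at least $n$ monic irreducible factors in $\Z[t]$, counted with multiplicity. If $2^n>m$, then one of them, say $p$, has constant term $\pm1$. The group $\Lambda'=\{\chi\in\Lambda_n:p(B)\chi=0\}$ is nonzero, and $p(0)=\pm1$ gives $\Lambda'=B\Lambda'$. This contradicts $\bigcap_jB^j\Lambda=\{0\}$.
\end{proof}

\begin{corollary}
The space $L^2(\T^\N)$ has orthonormal wavelet bases of trigonometric polynomials, coming from an MRA of multiplicity one, for every $m\ge2$. However, for every $A$ on $\T^\N$ satisfying the standing assumptions and every MRA of $L^1(\T^\N)$ or $C(\T^\N)$, any projections $\Pi_j$ onto $V_j$ satisfy $\|\Pi_j\|\to\infty$. In particular, no wavelet system of such an MRA, ordered by scale, is a Schauder basis of the corresponding space.
\end{corollary}

\begin{proof}
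The first assertion follows from Theorems \ref{thm:torus}, \ref{thm:wavelet}, and \ref{thm:exist}. If an MRA exists, then $\Gi$ is a closed subgroup of finite index in a connected group, so $A$ is exact. Now apply Proposition \ref{prop:inf} and Theorem \ref{thm:entropy}. The last assertion holds because the partial sum projections of a Schauder basis are uniformly bounded.
\end{proof}

Our methods do not decide the following questions.

\begin{problem}
Can an MRA of $C(G)$ have uniformly bounded projections when $\log m<h(A)<\infty$? For $1<p<\infty$, $p\ne2$, does every exact $A$ with finite kernel admit wavelets that form a Schauder basis of $L^p(G)$?
\end{problem}

\end{document}
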